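\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\md}{\mathsf{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
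\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\atyp}{atyp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[The generalized Kac-Wakimoto and atypicality conjectures]
{A short proof of the generalized Kac-Wakimoto and atypicality conjectures
for $\gl(m|n)$ and $\osp(m|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The atypicality of a simple supermodule for $\gl(m|n)$ or $\osp(m|2n)$
determines its tensor ideal, the vanishing of its modified dimensions, and its
support variety. These are theorems of Serganova, of Boe, Kujawa and Nakano, and
of Kujawa. We give a short proof. It uses no equivalence of blocks and no formula
for atypical characters, and it includes a proof of the ordinary Kac-Wakimoto
conjecture for these algebras.
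\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a general linear or orthosymplectic Lie superalgebra over $\C$, and
let $\F$ be its category of finite dimensional integrable supermodules. The
atypicality of a simple object of $\F$ is an integer read off from its highest
weight. Simple objects of atypicality zero have been understood since the work of
Kac \cite{Kac}. At the other extreme, Kac and Wakimoto \cite{KW} predicted that
the simple objects of maximal atypicality are exactly those of nonzero
superdimension.

Two later conjectures give a meaning to every value of the atypicality. The first,
due to Geer, Kujawa and Patureau-Mirand \cite{GKP}, concerns the ideal $I_J$ of
direct summands of the supermodules $J\otimes X$, $X\in\F$. It is now the
following theorem. The case $J=\C$ is the prediction of Kac and Wakimoto.

\begin{theorem}\label{T:GKW}
Let $J$ and $L$ be simple objects of $\F$.
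\begin{enumerate}
\item[(a)] The ideal $I_J$ has a nonzero trace, unique up to a scalar. In
particular, $J$ is ambidextrous.
\item[(b)] $L$ lies in $I_J$ if and only if $\atyp(L)\le\atyp(J)$.
\item[(c)] In that case, the modified dimension $\md_J(L)$ is nonzero if and only
if $\atyp(L)=\atyp(J)$.
\end{enumerate}
\end{theorem}

The second, due to Boe, Kujawa and Nakano \cite{BKN1}, says that atypicality is
the dimension of a support variety. It holds in the following precise form. The
detecting subalgebra $\fe$, the finite group $\W$, the quotient map $\res^*$ and
the $k$-dimensional subspace $\tilde\fe_\1\subseteq\fe_\1$ are recalled in
Section~\ref{S:supports}.

\begin{theorem}\label{T:support}
If $L\in\F$ is simple of atypicality $k$, then
\[
\V_{(\fe,\fe_\0)}(L)=\W\cdot\tilde\fe_\1,\qquad
\V_{(\fg,\fg_\0)}(L)=\res^*\V_{(\fe,\fe_\0)}(L)=\res^*(\tilde\fe_\1)
\cong\mathbb{A}^k .
\]
In particular, both varieties have dimension $k$.
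\end{theorem}

For $\gl(m|n)$ these theorems are due to Serganova \cite{Se} and to Boe, Kujawa
and Nakano \cite{BKN2}, respectively. For $\osp(m|2n)$ both are due to Kujawa
\cite{Ku}. His proof takes two results from \cite{Se}: a nonvanishing theorem for
the fibre functor, which contains the ordinary Kac-Wakimoto conjecture, and the
existence of one simple supermodule whose ideal contains all others of the same
atypicality. He then computes supports by applying the block equivalences of
Gruson and Serganova \cite{GS} to part of a projective resolution. The fibre
functor has since been computed on all simple supermodules \cite{HW,GH1}. This
gives another route to the statements about traces \cite{HW,GH2}, although those
papers refer to \cite{Se,Ku} for the equality of ideals. For $\gl(m|n)$, the
ordinary conjecture also follows from the Su-Zhang character formula \cite{CKR}.

\subsection{}
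We prove both theorems without these results. Apart from general highest weight
theory, we use the list of dominant weights, the description of central
characters, Kac's theory of typical supermodules, and the existence of a trace on
projective objects. For Theorem~\ref{T:support} we also use the invariant theory
of $\fg_\1$. Each input is stated where it is introduced.

Three observations shorten the argument. First, the partial trace of a block
projection depends only on central characters, so it can be computed on a typical
supermodule of a smaller algebra (Proposition~\ref{P:key}). Membership in $I_J$
then comes down to the positivity of a sum of squares. Second, tensoring with the
natural supermodule expresses a superdimension in atypicality $k$ as a nonempty
sum of terms of one sign, each coming from atypicality $k-1$. This gives the
nonvanishing theorem, and we never have to determine exactly which terms occur.
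Both steps are in Section~\ref{S:GKW}. Third, an adjugate matrix converts the
definition of the support variety into a condition on a single odd operator
(Proposition~\ref{P:rank}). This replaces the block equivalences and projective
resolutions in Section~\ref{S:supports}.

\subsection{Acknowledgements}
Several ingredients are borrowed, although we include their proofs.
Lemma~\ref{L:DS} is due to Duflo and Serganova \cite{DS}. The operator $\tau$ in
Proposition~\ref{P:key} is the super version of Bernstein's relative trace
\cite{Be}, which G\"unzl \cite{Gu} used to study translation functors for Lie
algebras. The language of cores and crosses is that of the weight diagrams of
Brundan and Stroppel, as adapted in \cite{GS}. The lemmas of
\S\ref{SS:translation} are versions of known properties of translation functors
\cite{GS}. Theorem~\ref{T:nonzero} is a signed form of Serganova's nonvanishing
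theorem; the reduction to stable weights in its proof follows \cite{GS,Se}, and
similar signs appear in \cite{HW,GH1}. Pulling back the trace on projectives is
the method of \cite{Se,Ku}, and the twisting argument in \S\ref{SS:traces} is
Kujawa's. The comparison of supports for $\fg$ and $\fe$ which follows from
Proposition~\ref{P:rank} was obtained by cohomological methods in \cite{LNZ,GGNW}.

\section{Preliminaries}

\subsection{}\label{SS:weights}
From now on $\fg$ is $\gl(m|n)$, $\osp(2m+1|2n)$ or $\osp(2m|2n)$, and we speak
of types A, B and D. Let $V$ be the natural supermodule, $\fh$ the diagonal
Cartan subalgebra, $W$ the Weyl group, $Z(\fg)$ the center of $U(\fg)$, and
$r=\min(m,n)$. Objects of $\F$ are sums of weight spaces, and all weights lie in
the lattice with the usual basis
$\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$. Morphisms are even.

In type A we order the basis as just written. In types B and D we order it so
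that it ends with
\[
\varepsilon_{m-r+1},\delta_{n-r+1},\dots,\varepsilon_m,\delta_n\quad\text{(B)},
\qquad
\delta_{n-r+1},\varepsilon_{m-r+1},\dots,\delta_n,\varepsilon_m\quad\text{(D)},
\]
the remaining vectors coming first in their natural order. A root is positive if
its first nonzero coordinate is. Let $\rho$ be the corresponding Weyl vector. We
grade the simple supermodule $L(\lambda)$ so that the parity of each weight space
is that of the sum of its $\delta$-coordinates. Every simple object is some
$L(\lambda)$ up to a parity shift, and such a shift does not affect our theorems.

Write $\lambda+\rho=\sum a_i\varepsilon_i-\sum b_j\delta_j$ in type A, and
$\lambda+\rho=\sum a_i\varepsilon_i+\sum b_j\delta_j$ otherwise. We call the
$a_i$ and $b_j$ the \emph{entries} of $\lambda$. The \emph{position} of an entry
is its value in type A and its absolute value otherwise. Suppose that $A_p$ of the
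$a_i$ and $B_p$ of the $b_j$ have position $p$. Then we say that $\lambda$ has
$\min(A_p,B_p)$ \emph{crosses} at $p$, and that its \emph{core} is the function
$c_\lambda(p)=A_p-B_p$. The atypicality of $\lambda$ is the number of crosses:
\begin{equation}\label{E:atyp}
2\atyp(\lambda)=m+n-\textstyle\sum_p|c_\lambda(p)|.
\end{equation}
We use three standard facts.

\smallskip\noindent
(F1) \emph{Dominant weights} \cite[Corollary 3]{GS}. In type A, $L(\lambda)$ is
finite dimensional exactly when $a_1>\dots>a_m$ and $b_1<\dots<b_n$. In types B
and D, the condition is that for some $0\le s\le r$ we have
$b_1>\dots>b_{n-s}>0$ and:
\begin{itemize}
\item[(B)] $a_1>\dots>a_{m-s}>0$, the last $s$ of the $a_i$ are $-\frac12$, and
the last $s$ of the $b_j$ are $\frac12$;
\item[(D)] $a_1>\dots>a_{m-s-1}>|a_{m-s}|$, with $a_{m-s}\ge0$ if $s>0$, and the
last $s$ of the $a_i$ and of the $b_j$ are $0$.
\end{itemize}

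\smallskip\noindent
(F2) \emph{Central characters} (\cite[Section 2.2]{CW}, \cite[Section 3]{GS}). If
$\chi_\lambda=\chi_\mu$, then $c_\lambda=c_\mu$. The converse holds when
$\lambda$ is atypical.

Thus each $M\in\F$ decomposes by cores as $M=\bigoplus_cM^c$. If the character of
$M$ is expanded in characters of Verma or parabolic Verma supermodules, then the
terms with core $c$ add up to the character of $M^c$. This holds for any positive
system, the core being read from the $\rho$-shifted highest weight.

\smallskip\noindent
(F3) \emph{Typical supermodules} \cite{Kac}. If $S=L(\mu)\in\F$ has atypicality
zero, then $S$ is projective and its supercharacter is given by the Weyl-Kac
formula, which has the shape
\[
R\,\sch S=N_S:=\sum_{w\in W}\pm e^{w(\mu+\rho)},\qquad
R=e^{\rho}\,\frac{\prod_{\alpha>0\text{ even}}(1-e^{-\alpha})}
{\prod_{\alpha>0\text{ odd}}(1-e^{-\alpha})}.
\]

\smallskip
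By (F1), the $|W|$ exponents in $N_S$ are distinct, and different $S$ have
disjoint sets of exponents. Let $[M:S]$ be the multiplicity of $S$ in $M$ minus
that of its parity shift. If the exponentials are declared orthonormal, then
\begin{equation}\label{E:mult}
[M:S]=|W|^{-1}\langle R\,\sch M,\;N_S\rangle .
\end{equation}
Also by (F1), a typical $S=L(\mu)$ is determined by its core, with one exception.
In type D with $a_m\ne0$ it shares its core with its twist $S^\sigma$, where
$\sigma$ is the diagram automorphism which changes the sign of $\varepsilon_m$.

\subsection{}\label{SS:traces}
For $f\in\End_\fg(M\otimes Y)$, let $\tr_R(f)\in\End_\fg(M)$ be the partial
supertrace over $Y$, and define $\tr_L$ similarly. Morphisms
$\pi:M\otimes Y\to N$ and $\iota:N\to M\otimes Y$ correspond by adjunction to
morphisms $\pi^\flat:M\to N\otimes Y^*$ and $\iota^\flat:N\otimes Y^*\to M$, and
\begin{equation}\label{E:mates}
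\iota^\flat\pi^\flat=\tr_R(\iota\pi).
\end{equation}
When $M$ is simple we regard $\tr_R(f)$ as a scalar.

A \emph{trace} on $I_J$ \cite{GKP} is a family of linear forms $\mt_M$ on
$\End_\fg(M)$, $M\in I_J$, which satisfies $\mt(fg)=\mt(gf)$ and
$\mt_{M\otimes Y}(f)=\mt_M(\tr_Rf)$ for all $Y\in\F$. Its \emph{modified
dimension} is $\md_J(M)=\mt_M(\Id)$. Suppose that $J$ is simple. The two axioms
show that $\mt$ is determined by the number $\md_J(J)$. Conjugating by the flip,
they also show that $\mt_J(\tr_Lf)=\mt_J(\tr_Rf)$ for
$f\in\End_\fg(J\otimes J)$. So if $\mt\ne0$, then $J$ is \emph{ambidextrous},
meaning that $\End_\fg(J)$ has a nonzero linear form with this property.

A projective $P$ lies in $I_J$ for every $J\neq0$, because
$J\otimes J^*\otimes P\to P$ splits. Hence each typical simple supermodule
generates the ideal of projectives. We need one more fact, which is a consequence
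of the unimodularity of $\F$.

\smallskip\noindent
(F4) The ideal of projective objects has a nonzero trace
\cite[Theorem 4.8.2]{GKP2}. (If $\F$ is semisimple, take the supertrace.)

\smallskip
Write $\md$ for its modified dimension. By the above, $\md(S)\ne0$ for each
typical simple $S$. In type D, twisting by $\sigma$ gives a second trace. The two
agree on a typical simple supermodule with $a_m=0$, so they are equal. Therefore,
for typical $\mu$, \emph{the nonzero number $\md(L(\mu))$ depends only on the
core of $\mu$.}

\subsection{}\label{SS:fibre}
For $1\le i\le r$ put $\alpha_i=\varepsilon_{m+1-i}-\delta_i$ in type A and
$\alpha_i=\varepsilon_{m+1-i}-\delta_{n+1-i}$ otherwise. Fix $0\le k\le r$. The
$2k$ basis vectors occurring in $\alpha_1,\dots,\alpha_k$ determine a subalgebra
$\fg_k$, equal to $\gl(k|k)$, $\osp(2k+1|2k)$ or $\osp(2k|2k)$. The other basis
vectors determine a subalgebra $\fg'$ of the same type as $\fg$, with parameters
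$m-k$ and $n-k$. We mark objects attached to $\fg'$ with a prime. Then
$\fh=\fh_k\oplus\fh'$, and $\fh'$ commutes with $\fg_k$.

Both subalgebras inherit orderings of the kind fixed above. Pairing off the roots
which involve both groups of basis vectors gives $\rho|_{\fh'}=\rho'$ and
$\rho|_{\fh_k}=\rho_k$, the latter up to a common shift of all entries in type A.
The entries of $\rho_k$ form $k$ crosses. Moreover, the simple roots of $\fg_k$
are simple for $\fg$, and some element of $\fh'$ is positive on all the other
simple roots. Consequently:
\begin{equation}\label{E:top}
\parbox{0.82\textwidth}{the $\fh'$-weight space of $L(\lambda)$ of weight
$\lambda|_{\fh'}$ is a simple $\fg_k$-supermodule of highest weight
$\lambda|_{\fh_k}$.}
\end{equation}

Let $x$ be a sum of nonzero root vectors for $\alpha_1,\dots,\alpha_k$. Then
$x^2=0$ and $x$ commutes with $\fg'$. The \emph{fibre functor of rank $k$} sends
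$M$ to the $\fg'$-supermodule $M_x=\operatorname{Ker}x/\operatorname{Im}x$. It is
symmetric monoidal by the K\"unneth formula, and $\sch M_x=\sch M|_{\fh'}$.

\begin{lemma}\label{L:DS}
For each $z\in Z(\fg)$ there is a unique $\theta(z)\in U(\fg')$ with
$z-\theta(z)\in[x,U(\fg)]$. The map $\theta$ is a homomorphism
$Z(\fg)\to Z(\fg')$. If a weight $\mu$ of $\fg'$ is extended by zero on $\fh_k$,
then its core is unchanged and $\chi'_\mu\circ\theta=\chi_\mu$. Hence
$(M^c)_x=(M_x)^c$ for all $M\in\F$.
\end{lemma}

\begin{proof}
Under $x$, the space $V$ is the direct sum of $V'$ and an acyclic complex. Since
$\fg$ is $V\otimes V^*$ or $\Lambda^2V$, it is the direct sum of $\fg'$ and an
acyclic complex. By symmetrization, $U(\fg')$ maps isomorphically onto the
cohomology algebra of $(U(\fg),\ad x)$. This proves the first two statements.

The core is unchanged by the remarks on $\rho$. By \eqref{E:top}, the highest
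weight vector $v$ of $L(\mu)$ spans an $\fh'$-weight space. So $v$ is killed by
$x$ and is not in its image, and it gives a highest weight vector of weight $\mu$
in $L(\mu)_x$. The remaining claims follow because $z$ and $\theta(z)$ act in the
same way on every $M_x$.
\end{proof}

By the lemma and \eqref{E:atyp},
\begin{equation}\label{E:kill}
L(\lambda)_x=0\quad\text{if }\atyp(\lambda)<k .
\end{equation}
Now let $c$ be the core of a dominant weight of atypicality $k$. Let $\cS_c$ be
the set of finite dimensional simple $\fg'$-supermodules $L'(\mu)$ with core $c$.
By (F1) it has one or two elements, and they are typical. If $M=M^c$, then $M_x$
is a direct sum of these and their parity shifts. We set
\[
\mult(M)=\sum_{S\in\cS_c}[M_x:S],\qquad \mult(\lambda)=\mult(L(\lambda)).
\]
Thus $\mult$ is always computed with the fibre functor whose rank is the
atypicality. If $\fg=\fg_k$ and $c=0$, then $\mult(M)=\sdim M$.

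\section{Generalized Kac-Wakimoto Conjecture}\label{S:GKW}

\subsection{}
We begin by transferring partial traces from $\fg$ to $\fg'$. The following
result does not assume that $L_x\ne0$.

\begin{prop}\label{P:key}
Let $L$ be simple with core $c$ and atypicality $k\ge1$, and let $S\in\cS_c$. Let
$Y\in\F$, and let $e$ be the projection of $L\otimes Y$ onto
$(L\otimes Y)^{\tilde c}$ for some core $\tilde c$. Then
\[
\tr_R(e)=\md\bigl((S\otimes Y)^{\tilde c}\bigr)/\md(S),
\]
where on the right $Y$ is restricted to $\fg'$.
\end{prop}

\begin{proof}
Let $\tau=(\Id\otimes\str_Y)\circ\Delta:U(\fg)\to U(\fg)$, where $\Delta$ is the
coproduct. The partial trace of a central element $z$ acting on $M\otimes Y$ is
$\tau(z)$ acting on $M$. The map $\tau$ commutes with the adjoint action, so it
preserves $Z(\fg)$ and $[x,U(\fg)]$. It also preserves $U(\fg')$. Hence
$\theta\tau(z)=\tau\theta(z)$ for $z\in Z(\fg)$.

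Let $Z(\fg)$ act on $S\otimes Y$ through $\theta$. By (F2), Lemma~\ref{L:DS} and
the Chinese remainder theorem, some $z\in Z(\fg)$ acts as $e$ on $L\otimes Y$ and
as the projection $e'$ onto $(S\otimes Y)^{\tilde c}$ on $S\otimes Y$. The same
two results give $\chi_L=\chi'_S\circ\theta$. Therefore
\[
\tr_R(e)=\chi_L(\tau z)=\chi'_S(\theta\tau z)=\chi'_S(\tau\theta z)=\tr_R(e').
\]
The axioms of a trace give $\md(S)\tr_R(e')=\md((S\otimes Y)^{\tilde c})$.
\end{proof}

\subsection{}\label{SS:translation}
Assume $r\ge1$, let $Y$ be $V$ or $V^*$, and let $\lambda$ be dominant. By the
tensor identity, $(L(\lambda)\otimes Y)^{\tilde c}$ has a filtration by highest
weight supermodules. Their highest weights are distinct dominant weights
$\lambda+\nu$ with core $\tilde c$, where $\nu$ is a weight of $Y$.

Suppose that $\tilde c\ne c_\lambda$ and that such a weight exists. Then
$\tilde c-c_\lambda$ is supported at two adjacent positions $p$ and $p+1$. There
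are two ways to produce this change of core. Either an entry of one kind ($a$ or
$b$) moves \emph{up} from $p$ to $p+1$, or an entry of the other kind moves
\emph{down} from $p+1$ to $p$. By (F1), each way gives at most one dominant
weight, except that in type D the entry $a_m=0$ may move up to both $1$ and $-1$.

Choose a real linear form $\hgt$ on weights which decreases strictly along our
ordered basis and satisfies $\hgt\varepsilon_m>0>\hgt\delta_1$ in type A,
$\hgt\delta_n>0$ in type B, and $\hgt\varepsilon_m=0$ in type D. This
\emph{height} is positive on positive roots. Between dominant weights, an up move
has $\hgt\nu\ge0$ and a down move has $\hgt\nu\le0$. The two weights in the
exceptional case have the same height.

\begin{lemma}\label{L:translate}
In this situation assume that $c_\lambda(p+1)=0$. Then
$M=(L(\lambda)\otimes Y)^{\tilde c}$ is a direct sum, possibly empty, of distinct
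simple supermodules $L(\mu)$. Each $\mu$ is obtained from $\lambda$ by an up move
if $\lambda$ has no entry at $p+1$, and by a down move if $\lambda$ has a cross
there.
\end{lemma}

\begin{proof}
With no entry at $p+1$ there is no down move. With a cross at $p+1$, an up move
would put two entries of the same kind there, contrary to (F1). So all highest
weights in the filtration have the same height, and $M$ is generated by the sum
$M_{\rm top}$ of its weight spaces of that height.

Consider duality twisted by an automorphism of $\fg$ which is $-1$ on $\fh$. It
fixes simple objects and respects tensor products, so it fixes $M$. Hence every
nonzero submodule of $M$ meets $M_{\rm top}$. A weight vector in $M_{\rm top}$
generates a highest weight submodule whose radical misses $M_{\rm top}$. That
radical is therefore zero, and $M$ is semisimple.
\end{proof}

In type B a weight of $V$ can also leave the core unchanged.

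\begin{lemma}\label{L:switch}
Let $\fg=\osp(2k+1|2k)$ and put $TM=(M\otimes V)^0$. If $c_\lambda=0$, then
$TL(\lambda)\cong L(\lambda^*)$ and $TL(\lambda^*)\cong L(\lambda)$ for a weight
$\lambda^*$ with the same crosses as $\lambda$.
\end{lemma}

\begin{proof}
Expand characters in parabolic Verma characters $K(a|b)$ for the Levi subalgebra
$\mathfrak{so}(2k+1)\oplus\gl(k)$. They are indexed by their $\rho$-shifted
highest weights, which are sequences $a_1>\dots>a_k>0$ and $b_1>\dots>b_k$ in
$\frac12+\Z$. By the Pieri rules for the Levi subalgebra, the product of $K(a|b)$
with the character of $V$ is the sum of the terms obtained by changing one entry
by $\pm1$ subject to these inequalities, together with $K(a|b)$ itself if
$a_k>\frac12$.

The core is zero when the $|b_j|$ are a rearrangement of the $a_i$. In that case
$T$ fixes $K(a|b)$ if $a_k>\frac12$, and otherwise it changes the sign of the
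unique $b_j=\pm\frac12$. So $T^2$ is the identity on characters of core zero. As
$T$ is exact, it permutes the simple objects of core zero, with order at most
two. Finally, $\lambda^*-\lambda$ is a weight of $V$ which does not change the
core, so it changes no position.
\end{proof}

\subsection{}
For a dominant weight $\lambda$ define
\[
\sgn(\lambda)=\prod_q(-1)^{\lfloor q\rfloor-\#\{p<q\;:\;c_\lambda(p)\ne0\}},
\]
where $q$ runs over the positions of the crosses, with multiplicity.

\begin{theorem}\label{T:nonzero}
If $\lambda$ is dominant of atypicality $k$, then $\sgn(\lambda)\mult(\lambda)$
is nonzero, and its sign depends only on $\fg$ and $k$. In particular,
$\sch L(\lambda)|_{\fh'}\ne0$.
\end{theorem}

\begin{proof}
For $k=0$ the number is $1$. Let $k\ge1$, and assume the theorem in atypicality
$k-1$ for all $\fg$.

\smallskip\noindent
\emph{Step 1: the case $\fg=\fg_k$.} Here $c_\lambda=0$ and
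$\mult(\lambda)=\sdim L(\lambda)$. By Lemma~\ref{L:translate}, the part of
$L(\lambda)\otimes V$ with nonzero core is a direct sum of simple supermodules
$L(\mu)$. They have atypicality $k-1$ by \eqref{E:atyp}.

We claim that each $\mu$ comes from an up move. Suppose that $\mu$ comes from a
down move. Then $L(\mu)$ is the whole summand with its core. Let $\iota$ and $\pi$
be its inclusion and projection. Since $\fg'=0$ in rank $k$,
Proposition~\ref{P:key} and \eqref{E:mates} show that the composite of the nonzero
maps
\[
L(\lambda)\xrightarrow{\ \pi^\flat\ }N=(L(\mu)\otimes V^*)^0
\xrightarrow{\ \iota^\flat\ }L(\lambda)
\]
is zero. So $L(\lambda)$ occurs at least twice in $N$. But $\lambda$ is obtained
from $\mu$ by an up move, so no highest weight in the filtration of $N$ has
greater height than $\lambda$. Hence $\dim N_\lambda\le1$. This contradiction
proves the claim.

Thus $\mu$ is obtained by replacing a cross at some position $p$ with nonzero
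values of the core at $p$ and $p+1$, and there is no cross at $p+1$. It follows
that
\begin{equation}\label{E:sign}
\sgn(\mu)=(-1)^{\lfloor p\rfloor}\sgn(\lambda).
\end{equation}

In types A and D put $M=L(\lambda)$. Then $\sdim V=0$ and $(M\otimes V)^0=0$. In
type B put $M=L(\lambda)\oplus L(\lambda^*)$. Then $\sdim V=1$ and
$(M\otimes V)^0\cong M$. In that case $\sgn(\lambda^*)=\sgn(\lambda)$, and
$\sdim L(\lambda^*)=\sdim L(\lambda)$ because the $L(\mu)$ have superdimension
zero by \eqref{E:kill}. So in all types it suffices to prove the assertion for
$\sgn(\lambda)\sdim M$, and we have
\begin{equation}\label{E:recursion}
(\sch V-\sdim V)\,\sch M=\sum_\mu\sch L(\mu).
\end{equation}
The sum runs over the simple summands of $M\otimes V$ with nonzero core. It is
nonempty because the left side is nonzero.

Now apply the fibre functor of rank $k-1$, for which $\fg'$ is $\gl(1|1)$,
$\osp(3|2)$ or $\osp(2|2)$. Write $\xi=e^\varepsilon$ and $\eta=e^\delta$ for its
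coordinates, and put $Q=(\sch V-\sdim V)|_{\fh'}$. For a typical
$\fg'$-supermodule $S$ with entries $a,b$, the Weyl-Kac formula reads
$\sch S=(-1)^{\lfloor b\rfloor}Qf_S$. In types A, B and D, respectively, $f_S$ is
\[
-\xi^{a-\frac12}\eta^{-b-\frac12},\qquad
\frac{\xi^a-\xi^{-a}}{\xi^{\frac12}-\xi^{-\frac12}}\cdot
\frac{\eta^b+\eta^{-b}}{\eta^{\frac12}+\eta^{-\frac12}},\qquad
-\xi^a\,\frac{\eta^b-\eta^{-b}}{\eta-\eta^{-1}} .
\]
For a Laurent polynomial $f(\xi,\eta)$, let $\varphi(f)$ be the constant term of
$\bigl(1-\frac12(t^2+t^{-2})\bigr)f(t,t)$. We restrict \eqref{E:recursion} to
$\fh'$, divide by $Q$, and apply $\varphi$.

On the left we get $\sdim M$. Indeed, the square of a sum of nonzero root vectors
for $\pm(\varepsilon-\delta)$ is a nonzero element of $\fh'$ on which
$\varepsilon=\delta$. Its eigenspaces in $M$ for nonzero eigenvalues admit an odd
automorphism, so $\sch M|_{\fh'}$ is constant along $\xi=\eta$.

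On the right, the $S$ which occur in $L(\mu)_x$ have their two entries at $p$ and
$p+1$. In type A we have $a=p+1$ and $b=p$, so $\varphi(f_S)=-1$. For the other
types put $[j]=(t^j-t^{-j})/(t-t^{-1})$. This contributes $j$ to $\varphi$ if
$j=\pm1$, and $0$ otherwise. In type B,
\[
f_S(t,t)=[a+b]+[a-b],
\]
while in type D,
\[
f_S(t,t)+f_S(t^{-1},t^{-1})=-[b+|a|]-[b-|a|].
\]
In both cases $\varphi(f_S)$ is a positive multiple of $|a|-b$, and it depends
only on the core of $S$. Hence $(-1)^{\lfloor b\rfloor}\varphi(f_S)$ has sign
$\kappa(-1)^{\lfloor p\rfloor}$, where $\kappa=-1$ in type A and $\kappa=1$
otherwise. With \eqref{E:sign} we obtain
\[
\sgn(\lambda)\sdim M=\kappa\sum_\mu\gamma_\mu\,\sgn(\mu)\mult(\mu),
\qquad\gamma_\mu>0 .
\]
By induction the terms are nonzero and have one sign, which is independent of
$\lambda$.

\smallskip\noindent
\emph{Step 2: stable weights.} Let $\fg$ be arbitrary, and return to rank $k$.
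Call $\lambda$ \emph{stable} if every position in the support of $c=c_\lambda$ is
greater than the position of every cross. Then the crosses occupy the coordinates
of $\fh_k$. So $\lambda_0=\lambda|_{\fh_k}$ has core zero, and
$\sgn(\lambda)=\pm\sgn(\lambda_0)$ with a sign independent of $\lambda$.

The supermodule $S=L'(\lambda|_{\fh'})$ lies in $\cS_c$. If $\cS_c$ has a second
element $S^\sigma$, then its highest weight is different and has the same height
for $\fg'$, so $\lambda|_{\fh'}$ is not a weight of $S^\sigma$. Comparing
coefficients of $e^{\lambda|_{\fh'}}$ in
$\sch L(\lambda)_x=\sch L(\lambda)|_{\fh'}$ and using \eqref{E:top}, we find
\[
[L(\lambda)_x:S]=\sdim L_{\fg_k}(\lambda_0).
\]
When $S^\sigma$ is present it has the same multiplicity, because $W$ contains the
simultaneous sign change of $\varepsilon_{m-k}$ and $\varepsilon_m$. Thus
$\mult(\lambda)=|\cS_c|\sdim L_{\fg_k}(\lambda_0)$, and Step~1 gives the theorem
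for stable weights.

\smallskip\noindent
\emph{Step 3: moving the core.} Suppose that $c(p)\ne0$ and $c(p+1)=0$. Let
$\tilde c$ be obtained from $c$ by exchanging these two values. Put $Y=V$ if
$c(p)=1$ and $Y=V^*$ if $c(p)=-1$, and let
$M=(L(\lambda)\otimes Y)^{\tilde c}$.

Let $S\in\cS_c$. Over $\fg'$, the supermodule $Y$ is the direct sum of $Y_x$,
which is $V'$ or its dual, and a trivial supermodule. So
$(S\otimes Y)^{\tilde c}=(S\otimes Y_x)^{\tilde c}$. Each exponent of $N_S$ has
one entry at $p$ and none at $p+1$. That entry can move up in exactly $j$ ways,
where $j=2$ if $p=0$ in type D and $j=1$ otherwise. The resulting $j|W'|$
exponents are distinct. By (F3), $(S\otimes Y)^{\tilde c}$ is therefore a direct
sum of $j$ members of $\cS_{\tilde c}$.

This has two consequences. Proposition~\ref{P:key} shows that $M\ne0$, and
Lemma~\ref{L:DS} shows that $\mult(M)=j\mult(\lambda)$. Write
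$M=\bigoplus L(\mu)$ as in Lemma~\ref{L:translate}. If $\lambda$ has no cross at
$p+1$, then each $\mu$ has the same crosses as $\lambda$. Otherwise that cross
moves to $p$, and the number of core positions below it drops by one. Either way
$\sgn(\mu)=\sgn(\lambda)$, so
\[
j\,\sgn(\lambda)\mult(\lambda)=\sum_\mu\sgn(\mu)\mult(\mu),
\]
and the sum is nonempty. Hence the assertion for the weights $\mu$ implies it for
$\lambda$.

By such steps, starting from its largest position, we can shift the whole core up
by one, as often as we like. Crosses never move up, so after finitely many steps
all the weights obtained are stable.
\end{proof}

\subsection{}
We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{T:GKW}]
Let $k=\atyp(J)$, and let $L=L(\lambda)$ have atypicality $l$ and core $c$.

We start with (b), using the fibre functor of rank $l$. If $l>k$, this functor
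kills $I_J$ by \eqref{E:kill} and does not kill $L$ by Theorem~\ref{T:nonzero}.
If $l=0$, then $L$ is projective and lies in $I_J$. So let $1\le l\le k$, and put
$F=\sch J|_{\fh'}$. The subalgebra $\fh'$ for rank $l$ contains the one for rank
$k$, so $F\ne0$ by Theorem~\ref{T:nonzero}.

Take $Y=J\otimes J^*$. Its restricted supercharacter is $F\bar F$, where
$\overline{e^\nu}=e^{-\nu}$. Let $e$ be the projection of $L\otimes Y$ onto
$(L\otimes Y)^c$, and put $N=\sum_{S\in\cS_c}N_S\ne0$. We add the formulas of
Proposition~\ref{P:key} over $S\in\cS_c$. Since $\md$ is constant on $\cS_c$,
equation \eqref{E:mult} gives
\[
|\cS_c|\,\tr_R(e)=\sum_{S_1,S_2\in\cS_c}[S_1\otimes Y:S_2]
=\frac{\langle NF\bar F,N\rangle}{|W'|}
=\frac{\langle NF,NF\rangle}{|W'|}>0 .
\]
By \eqref{E:mates}, $L$ is a direct summand of $L\otimes Y\otimes Y^*$, which
lies in $I_J$.

For (a) and (c) use the fibre functor of rank $k$. Since $J_x$ is projective, so
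is $M_x$ for every $M\in I_J$. Define $\mt_M(f)$ to be the value on $f_x$ of the
trace (F4) for $\fg'$. A symmetric monoidal functor respects partial traces, so
$\mt$ is a trace on $I_J$. Its modified dimension is $\md_J(L)=\md(L_x)$. If
$l<k$, this is zero by \eqref{E:kill}. If $l=k$, it equals
$\mult(\lambda)\md(S)$ for $S\in\cS_c$, which is nonzero by
Theorem~\ref{T:nonzero}. In particular $\mt\ne0$. Uniqueness and ambidexterity
were noted in \S\ref{SS:traces}.
\end{proof}

Part (b) can be restated as follows.

\begin{corollary}
All simple supermodules of atypicality $k$ generate the same ideal $I_k$, and
$I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r=\F$.
\end{corollary}

Support and complexity cannot increase under tensoring with a finite dimensional
supermodule or passing to a summand. So, as in \cite{Ku}, the support and
complexity of a simple supermodule over any classical subalgebra of $\fg$ depend
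only on its atypicality.

\section{Support Varieties}\label{S:supports}

\subsection{}\label{SS:invariants}
Let $G_\0$ be $GL(m)\times GL(n)$, $SO(2m+1)\times Sp(2n)$ or
$SO(2m)\times Sp(2n)$, according to the type. We recall the invariant theory of
$\fg_\1$ from \cite[Sections 3, 4 and 8]{BKN1}, which builds on \cite{DK}.

For suitably normalized root vectors $x_i^\pm$ of weights $\pm\alpha_i$, the odd
part of the detecting subalgebra $\fe$ is
\[
\fe_\1=\Bigl\{\sum_{i=1}^rt_i(x_i^++x_i^-)\;:\;t_i\in\C\Bigr\}.
\]
Its elements have closed $G_\0$-orbits. The even part $\fe_\0$ is the Lie algebra
of a connected reductive subgroup $E_\0\subseteq G_\0$ which acts trivially on
$\fe_\1$. Restriction is an isomorphism $\C[\fg_\1]^{G_\0}\cong\C[\fe_\1]^\W$.
Here $\W$ is a finite group of monomial matrices, induced by elements of $G_\0$,
which contains all permutations of the $t_i$. The ring of invariants is freely
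generated by the elementary symmetric functions $f_1,\dots,f_r$ of the $t_i^2$ in
type A, and of the $t_i^4$ otherwise. The one exception is that in type D with
$m\le n$ we must replace $f_r$ by its square root. We write
$\res^*:\fe_\1\to\fe_\1/\W\cong\mathbb{A}^r$ for the quotient map. The subspace
$\tilde\fe_\1$ given by $t_{k+1}=\dots=t_r=0$ is the odd part of the detecting
subalgebra of $\fg_k$.

Let $(\fa,A)$ be $(\fg,G_\0)$ or $(\fe,E_\0)$, and let $M\in\F$. The relative
cohomology $\operatorname{H}^\bullet(\fa,\fa_\0;\End_\C M)$ is computed by the
complex of $A$-equivariant polynomial maps $f:\fa_\1\to\End_\C M$. Up to nonzero
constants on homogeneous components, the differential is the supercommutator
\[
(df)(y)=[y,f(y)].
\]
In particular $\operatorname{H}^\bullet(\fa,\fa_\0;\C)=\C[\fa_\1]^A$. The support
variety $\V_{(\fa,\fa_\0)}(M)$ is the zero set, in the spectrum of this ring, of
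the ideal of those $P$ for which $P\cdot\Id_M$ is a coboundary.

Say that $y\in\fg_\1$ \emph{contracts} $M$ if $yh+hy=\Id_M$ for some odd linear
operator $h$ on $M$.

\begin{prop}\label{P:rank}
The image of a point $y_0\in\fe_\1$ lies in $\V_{(\fa,\fa_\0)}(M)$ if and only if
$y_0$ does not contract $M$.
\end{prop}

\begin{proof}
If $P\cdot\Id=df$ and $P(y_0)\ne0$, then the odd part of $f(y_0)/P(y_0)$ serves
as $h$.

Conversely, suppose that $[y_0,h]=\Id$. The orbit $Ay_0$ is closed, so the
stabilizer of $y_0$ is reductive by Matsushima's criterion. After averaging, we
may assume that it fixes $h$. Then $h$ defines an equivariant regular map from
the orbit to the odd operators on $M$. Extend this to a polynomial map on
$\fa_\1$ and average over $A$. We obtain a cochain $f$ with odd values and
$f(y_0)=h$.

Put $u=df$. Then $u(y_0)=\Id$, and $u(y)$ commutes with $y$ because $du=0$. Let
$P(y)$ be the ordinary determinant of $u(y)$, and let $u^\sharp(y)$ be its
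adjugate. Both are equivariant polynomial maps. As $u^\sharp(y)$ is a polynomial
in $u(y)$, it also commutes with $y$. Hence
\[
d(fu^\sharp)=uu^\sharp=P\cdot\Id,\qquad P(y_0)=1. \qedhere
\]
\end{proof}

\subsection{}
It remains to decide which elements contract a simple supermodule.

\begin{proof}[Proof of Theorem~\ref{T:support}]
Let $y\in\fe_\1$ have exactly $j$ nonzero coordinates. We show that $y$ contracts
$L$ if and only if $j>k$. Using $\W$, we may assume that these coordinates are
$t_1,\dots,t_j$.

Suppose that $j\le k$. Then $y\in\fg_k$ preserves every $\fh'$-weight space of
$L$. If $y$ contracted $L$, the identity of each such space would be a
supercommutator, so each would have superdimension zero. This contradicts
Theorem~\ref{T:nonzero}.

Suppose that $j>k$, and write $y=y^++y^-$ with $y^\pm=\sum t_ix_i^\pm$. By
\eqref{E:kill} we have $L_{y^+}=0$, so $[y^+,h]=\Id$ for some odd $h$. Grade $L$
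by an element of $\fh$ on which every $\alpha_i$ equals $1$, so that $y^\pm$ has
degree $\pm1$. The element $y^2$ lies in $\fh$ and commutes with $y^+$. Passing
to a component of $h$, we may therefore assume that $h$ has degree $-1$ and
commutes with $y^2$. Then $u=[y,h]=\Id+[y^-,h]$ commutes with $y$. It is
invertible because $[y^-,h]$ has degree $-2$. So $[y,hu^{-1}]=\Id$.

The elements of $\fe_\1$ which do not contract $L$ thus form the set
$\W\cdot\tilde\fe_\1$. By Proposition~\ref{P:rank} this set is
$\V_{(\fe,\fe_\0)}(L)$, and its image under the surjection $\res^*$ is
$\V_{(\fg,\fg_\0)}(L)$. That image is the coordinate subspace
$f_{k+1}=\dots=f_r=0$ of $\mathbb{A}^r$, which is $\mathbb{A}^k$.
\end{proof}

\end{document}
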